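\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\Om{\Omega}
\def\Si{\Sigma}
\def\hS{\hat{\Sigma}}
\def\e{\varepsilon}
\def\ph{\varphi}
\def\W{{\mathcal W}}
\def\cT{{\mathcal T}}
\def\cC{{\mathcal C}}
\def\cU{{\mathcal U}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}

\begin{document}

\title[Spectral Decomposition with Holes]
{Spectral Decomposition for Axiom A Surface Diffeomorphisms with Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We remove a hole of any size from a basic set of a $C^2$ surface
diffeomorphism and study the surviving orbits. We prove that Smale's
spectral decomposition theorem holds for almost every polygonal,
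circular or smooth hole: the transitive components are finite in
number, disjoint and coded, and they fill the chain recurrent set.
For hyperbolic toral automorphisms, on the other hand, there are open
sets of polygons in which a Baire generic hole has infinitely many
components.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a $C^2$ diffeomorphism of a compact surface $M$ and let
$\Lambda$ be a basic set, for instance a horseshoe, a hyperbolic
attractor, or the whole surface when $f$ is Anosov. Removing an open
set $H$, the hole, leaves the compact invariant set
$\Om^*\subset\Lambda$ of points whose orbit never enters $H$. A Markov
partition turns $\Om^*$ into a subshift $\Si^*$. The set $\Om^*$ is
still hyperbolic, but in general it is not locally maximal, and
pseudo-orbits cannot be shadowed inside it. Does Smale's spectral
decomposition theorem \cite{Sm} remain true? That is, are there only
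finitely many transitive components, are they disjoint, and are
periodic orbits dense in them?

Bundfuss, Kr\"uger and Troubetzkoy \cite{BKT} proved finiteness for
Markov maps in dimension one. For diffeomorphisms they treated the
components in which periodic orbits avoiding $\overline H$ are dense,
and showed that these are coded and at most countable in number. Their
theorem says nothing about the other components, which they call
boundary supported. They also found several classes of holes for which,
typically, no point of $\partial H$ survives, so that $\Si^*$ is of
finite type. To our knowledge this has been the only general route to
finiteness in dimension two.

Our main result is that all three questions have a positive answer for
almost every hole, whatever its size (Theorems \ref{main} and
\ref{ae}). For Lebesgue almost every polygon, almost every disc and
almost every smooth hole, the chain recurrent set of $\Si^*$ is a finite
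disjoint union of transitive coded systems, none of them boundary
supported. The corresponding decomposition holds for $\Om^*$. No
linearity, volume preservation, orientability or bound on the dimension
of $\Lambda$ is assumed. We then show that ``almost every'' cannot be
replaced by ``every'', or by ``an open dense set of'' (Theorem
\ref{newhouse}). Every hyperbolic automorphism of the two-torus has an
open set of polygonal holes in which the boundary always contains
surviving points, and in which a Baire generic hole has infinitely many
components. In that open set, finiteness holds with probability one and
fails on a residual set.

The idea of the proof is as follows. When an orbit passes very close to
$\partial H$, it becomes impossible to move its future to one side
without falling into the hole. One such passage leaves the other side
available, but two can block both. A close passage is also an equation
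relating the past of the orbit, its future and the position of the
hole. If an orbit is blocked twice for a long time, there are more
equations than unknowns, and solving them describes the position of the
hole with too few bits. This happens only for a null set of holes. For
the other holes, every orbit can be cut at two times and glued to
periodic orbits, which replaces the shadowing lemma.

Holes are the standard model for the pruning of horseshoes in
H\'enon-like families \cite{CGP,dC}. For surface diffeomorphisms,
Newhouse \cite{Ne} found locally generic maps with infinitely many
sinks, and Palis \cite{Pa} conjectured that finiteness is nevertheless
typical in the sense of measure; see \cite{TY,GK} for partial results
and \cite{Be} for negative ones. Our theorems establish both phenomena
for holes. They make no claim about Palis' conjecture itself. The
ergodic theory of hyperbolic maps with holes has been developed for
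Markov holes \cite{CM} and for small holes \cite{CMT,DL}, and Demers and
Wright \cite{DW} studied escape rates for large ones. These works concern
the part of $\Om^*$ which governs the escape, and for non-Markov holes
they do not exclude infinitely many smaller components. Similarly, the
spectral decomposition of \cite{BCS} for closed surface systems gives
finiteness only above a positive entropy level. The sets $\Om^*$ also
appear in the theory of dynamical Markov and Lagrange spectra, where
connections between subhorseshoes are studied in \cite{MV}.

Several ideas are borrowed. Cutting an orbit at a time which no earlier
constraint reaches goes back to Hofbauer \cite{Ho} and to the uncovered
flags of \cite{BKT}. Lemma \ref{count} is an incompressibility argument
of the Levin--Schnorr kind \cite{LV}. The entropy argument in Lemma
\ref{safe} is in the spirit of Buzzi \cite{Bu}. The nested segments of
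Section \ref{baire} are a version of Schmidt's game \cite{Sc}; compare
the construction of intervals in Lagrange spectra in \cite{MR}.

\section{Definitions}

Throughout, $\Lambda$ is a compact, transitive, locally maximal
hyperbolic set of $f$ with $\dim E^s=\dim E^u=1$. For an Axiom A
diffeomorphism the results apply to each basic set in turn. We fix a
Markov partition of $\Lambda$ into small proper rectangles. It gives an
irreducible subshift of finite type (SFT) $(\hS,\sigma)$ and a
finite-to-one factor map $\pi:\hS\to\Lambda$. We use the standard theory
of basic sets \cite{Bo,KH} freely. For an open set $H$ put
$$\Om^*=\{p\in\Lambda: f^kp\notin H \text{ for all } k\in\Z\},
\qquad \Si^*=\pi^{-1}\Om^*.$$
A point of $\Om^*$ is {\em interior} if the closure of its orbit misses
$\overline H$. A point of $\Si^*$ is interior if its projection is.

\subsection{Spectral decomposition}
A {\em class} of $\Om^*$ or of $\Si^*$ means a chain recurrence class,
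with pseudo-orbits taken inside that set. Classes are compact, invariant
and disjoint. Every transitive subset lies in a class, and so does every
Hausdorff limit of classes. An orbit which is forward and backward
asymptotic to one class belongs to that class.

We say that $H$ has a {\em spectral decomposition} if both $\Om^*$ and
$\Si^*$ have the following properties.
\begin{itemize}
\item[(S1)] There are finitely many classes.
\item[(S2)] Interior periodic points are dense in each class.
\item[(S3)] If $p,q$ are interior periodic orbits in the same class,
some interior orbit is backward asymptotic to $p$ and forward asymptotic
to $q$.
\end{itemize}
As in \cite{BKT}, a subshift is {\em coded} if it is the closure of an
increasing union of irreducible SFTs. A {\em transitive component} is a
maximal closed invariant set with a dense orbit.

\begin{lemma}\label{conseq}
If $H$ has a spectral decomposition, then the transitive components of
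$\Om^*$ and $\Si^*$ are exactly their classes, and each class of $\Si^*$
is coded.
\end{lemma}

\begin{proof}
By (S2) and (S3), any two relatively open subsets of a class are joined
by an orbit of the class, so the class is transitive. Let
$p_1,p_2,\dots$ be the interior periodic orbits in a class of $\Si^*$.
Suppose that $Z_l\supset p_1\cup\dots\cup p_l$ is an irreducible SFT of
interior points, starting with $Z_1=p_1$. Add to it $p_{l+1}$ and two
interior orbits joining $p_1$ and $p_{l+1}$ in the two directions. This
gives a compact chain transitive set of interior points. For large $m$
its $m$-block approximation $Z_{l+1}$ is an irreducible SFT of interior
points, and it lies in the same class. The union of the $Z_l$ is dense
in the class by (S2).
\end{proof}

The exclusion subshift of \cite{BKT} lies between $\Si^*$ and the
closure of the interior periodic points. So it has the same transitive
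components as $\Si^*$ when $H$ has a spectral decomposition.

\subsection{Families of holes}\label{fam}
Let $\ph:M\to\R$ be Lipschitz and let $H_t=\{\ph>t\}$. We write
$\Om^*_t$ and $\Si^*_t$ for the surviving sets, and $\ph$ also for
$\ph\circ\pi$. Call $t$ {\em regular} if the following hold.
\begin{itemize}
\item[(R1)] If $p\in\Om^*_t$ and $\ph(p)=t$, then $\ph$ is $C^1$ near
$p$, and $d\ph(p)$ vanishes on neither $E^s(p)$ nor $E^u(p)$.
\item[(R2)] There are no $p\in\Om^*_t$ and $g\ne0$ with
$\ph(p)=\ph(f^gp)=t$.
\end{itemize}
For regular $t$, a surviving point $p$ is interior if and only if
$\sup_k\ph(f^kp)<t$. The {\em depth} of $x\in\Si^*_t$ at time $k$ is
$$r_k=-\log\big(t-\ph(\sigma^kx)\big)\in(-\infty,\infty].$$

Fix a regular $t_*<\max_\Lambda\ph$. Call a rectangle, or its symbol,
{\em steep} if $\ph$ is monotone, with slope at least $\eta$ in absolute
value, along every local stable or unstable arc joining two of its
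points. By (R1) and compactness, we can choose $\eta>0$, $r_*\ge1$, a
compact interval $\cT$ around $t_*$ with $\max\cT<\max_\Lambda\ph$, and
a higher block presentation of $\hS$, such that
\begin{equation}\label{steep}
t\in\cT,\quad x\in\Si^*_t,\quad r_k\ge r_*-1
\quad\Longrightarrow\quad x_k \text{ is steep}.
\end{equation}
These choices remain fixed until the end of Section \ref{fin}. The
letter $C$ denotes constants which depend only on them.

\subsection{Basic estimates}
Use an adapted metric. For $x\in\hS$ and $i\le j$ put
$$U(i,j)=\log\|Df^{j-i}|_{E^u(\pi\sigma^ix)}\|,\qquad
S(i,j)=-\log\|Df^{j-i}|_{E^s(\pi\sigma^ix)}\|.$$
We write $U_x,S_x$ when the point has to be named. Both quantities are
additive, and they lie between $\chi(j-i)$ and $\chi'(j-i)$ for some
$0<\chi\le\chi'$. Reversing time exchanges their roles. If $x$ and $y$
agree on $[a,b]$ and $a\le k\le b$, then
\begin{equation}\label{dist}
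\begin{gathered}
|U_x(k,b)-U_y(k,b)|\le C,\qquad |S_x(a,k)-S_y(a,k)|\le C,\\
|\ph(\sigma^kx)-\ph(\sigma^ky)|\le C\big(e^{-S(a,k)}+e^{-U(k,b)}\big).
\end{gathered}
\end{equation}
In the last bound $a=-\infty$ and $b=\infty$ are allowed.

All the sets $\Si^*_t$ with $t\in\cT$ lie in the proper subshift
$Y=\Si^*_{\max\cT}$. The potentials $-U(0,1)$ and $-S(0,1)$ have
nonpositive pressure on $\hS$, and each has a unique equilibrium state,
which has full support \cite{Bo}. Their pressures on $Y$ are therefore
negative. By continuity of pressure there is $d\in(0,1)$ such that
\begin{equation}\label{press}
\sum_{l\ge0}\ \sum_{w}\ \sup_{x\in[w]}
\big(e^{-dU(0,l)}+e^{-dS(0,l)}\big)<\infty ,
\end{equation}
where $w$ runs over the words of $Y$ on $[0,l]$.

The next lemma says that, near the boundary of the hole, the past and
the value of $\ph$ determine the future.

\begin{lemma}\label{force}
Let $D>0$, $\ell\in\R$ and $a\le k\le b<b'$. Consider a set of points
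$y\in\hS$ which agree on $[a,b]$, and for which $y_k$ is steep and
$$S_y(a,k)\ge\ell-D,\qquad U_y(k,b')\le\ell+D.$$
Suppose that the values $\ph(\sigma^ky)$ lie in an interval of length
$De^{-\ell}$. Then these points carry at most $C(D)$ different words on
$[a,b']$. The same holds with time reversed.
\end{lemma}

\begin{proof}
Give all the points the same coordinates to the left of $a$. By
\eqref{dist} this only changes $D$. The points $\pi\sigma^ky$ now lie on
one local unstable leaf, and by steepness they lie in an arc of length
$O(e^{-\ell})$. Choose one $y$ for each word, and let $b_y\ge b'$ be the
first time with $U_y(k,b_y)\ge\ell$. The sets
$\pi\sigma^k\{y':y'=y\text{ on }(-\infty,b_y]\}$ have diameter
$O(e^{-\ell})$. Relative to the intersection of the leaf with $\Lambda$
they have disjoint interiors, and by bounded distortion each contains a
ball of radius comparable to $e^{-\ell}$. Only boundedly many such sets
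can meet the arc.
\end{proof}

\section{Passages near the boundary}

\subsection{A counting lemma}
A {\em dictionary} is a nonempty set $\W$ of words of a common length
$n$. Let $t\in\cT$ and $x\in\Si^*_t$. A set of {\em marks} is a finite
set $P\subset\Z$, together with integers $q_k\ge r_*$ such that
$r_k\ge q_k-1$ for $k\in P$. The {\em precision} of an interval
$J=[a,b]$ of integers is
$$\rho(J)=\max_{k\in P\cap J}\ \min\{q_k,\ S(a,k),\ U(k,b)\},$$
or $0$ if $J$ contains no mark. It is nondecreasing in $J$.

A {\em reading} of $x$ consists of a set of marks and of intervals
$J_0\subset\dots\subset J_m$, where $J_0$ is a point, $P\subset J_m$,
and each step $J_i\to J_{i+1}$ moves one endpoint. A step from $[a,b]$
to $[a,b']$ has length $b'-b$. It is declared to be of one of three
kinds, each with its price.
\begin{itemize}
\item A {\em free} step is always allowed. Its price is $d\,U(b,b')$.
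\item A {\em listed} step requires $x_{b+1}\dots x_{b'}\in\W$. Its price
is $\log|\W|$.
\item A {\em forced} step requires a mark $k\in[a,b]$ with
$$U(k,b')\le\min\{q_k,\ S(a,k),\ \rho([a,b])\}.$$
Its price is $0$.
\end{itemize}
Steps to the left are defined by reversing time. The price of a reading
is the sum of the prices of its steps. Put $\omega(l)=A+2\log l$, with a
constant $A\ge2$ chosen below. The {\em overhead} of a reading is
$$\sum_{\text{steps}}\omega(\text{length})
+\sum_{k\in P}\big(\omega(q_k)+\omega(g_k)\big).$$
Here $g_k$ is the distance from $k$ to the preceding mark, or to
$\min J_m-1$ if $k$ is the first mark.

\begin{lemma}\label{count}
If $A$ is large enough, then almost every $t\in\cT$ has the following
property. For every dictionary $\W$ there is a constant $C(t,\W)$ such
that every reading of every $x\in\Si^*_t$ satisfies
$$\rho(J_m)\le\text{\rm price}+\text{\rm overhead}+C(t,\W).$$
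\end{lemma}

\begin{proof}
There are countably many dictionaries, so we may fix $\W$. By shifting,
assume $J_0=\{0\}$. The {\em shape} of a reading consists of the
intervals, the kinds of the steps, the set $P$ and the integers $q_k$.
Fix a shape. Call a pair $(x,t)$ admissible if $t\in\cT$, $x\in\Si^*_t$
and the shape defines a reading of $x$.

Suppose that $(x,t)$ and $(y,t')$ are admissible and that $x,y$ agree on
$J_i$. Applying \eqref{dist} at a mark which realizes $\rho(J_i)$ gives
\begin{equation}\label{pin}
|t-t'|\le Ce^{-\rho(J_i)}.
\end{equation}
If there is no such mark, this holds because $\cT$ is bounded.

Let $w$ be a word on $J_i$. We claim that
\begin{equation}\label{kraft}
\sum_{w'}\ \sup e^{-\text{price of the step }J_i\to J_{i+1}}\le C,
\end{equation}
where $w'$ runs over the extensions of $w$ to $J_{i+1}$, and the
supremum is over the admissible pairs carrying $w'$. For a free step
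this follows from \eqref{press}. For a listed step the sum is at most
$1$.

For a forced step from $[a,b]$ to $[a,b']$, fix an admissible pair
$(x,t)$ carrying $w$. For the marks $k\in J_i$ put
$\ell_k=\min\{q_k,S(a,k),\rho(J_i)\}$, and choose $k$ to maximize
$\ell_k-U(k,b)$. These quantities change by at most $C$ when $x$ is
replaced by another point carrying $w$. Hence every admissible $(y,t')$
carrying $w$ satisfies
$$U_y(k,b')\le\ell_k+C,\qquad S_y(a,k)\ge\ell_k-C.$$
By \eqref{pin} it also satisfies $|\ph(\sigma^ky)-t|\le Ce^{-\ell_k}$.
The symbol $y_k$ is steep by \eqref{steep}, so Lemma \ref{force} leaves
at most $C$ extensions. This proves \eqref{kraft}.

By induction, the sum of $\sup e^{-\text{price}}$ over all words on
$J_m$ is at most $C^{m+1}$. By \eqref{pin}, each such word confines $t$
to an interval of length $Ce^{-\rho(J_m)}$. So the function
$$t\mapsto\sup\{e^{\rho(J_m)-\text{price}}:(x,t)\text{ admissible}\}$$
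is bounded by a step function with integral at most $C^{m+2}$.

Multiply this function by $e^{-\text{overhead}}$ and sum over all
shapes. A shape is determined by the side, kind and length of each step
and by the list of pairs $(q_k,g_k)$. Since
$\sum_le^{-\omega(l)}\le2e^{-A}$, the sum of the integrals is finite
when $A$ is large, independently of $\W$. The sum of the functions is
then finite for almost every $t$.
\end{proof}

From now until Theorem \ref{main}, we fix a regular $t\in\cT$ with the
property of Lemma \ref{count}, and we write $X=\Si^*_t$.

\subsection{Deep passages are far apart}

\begin{lemma}\label{sep}
There is $c_0>0$ such that, for all large $q$ and all $x\in X$, any two
different times of depth at least $q$ are at distance at least $c_0q$.
\end{lemma}

\begin{proof}
We may assume that $q$ is an integer and that the times are $0$ and $g$,
with $0<g\le q$. Fix $n$ with $\omega(n)/(\chi n)<(1-d)/2$. By (R2) and
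compactness, $\chi g\ge\chi'n$ once $q$ is large.

Mark $0$ and $g$, with $q_0=q_g=q$. Starting from $\{0\}$, make a free
step to the first $a<0$ with $S(a,0)\ge q$, and then a free step to the
right up to $g$. While the current interval $[a,b]$ has $U(0,b)<q$,
extend it to the right by $n$. This step is forced by the mark $g$,
because
$$U(g,b+n)\le U(0,b)\le\min\{q,\ S(a,g),\ \rho([a,b])\}.$$
The final precision is $q$, so Lemma \ref{count} gives
$$q\le dq+\chi'g+\frac{\omega(n)}{\chi n}\,q+O(\log q).$$
Hence $g\ge(1-d)q/(3\chi')$ for large $q$.
\end{proof}

Given a dictionary of words of length $n$, we shall choose a large
number $L$, and call $k$ a {\em passage} of $x$ if $r_k\ge L$. We always
take $L\ge r_*+\chi'n$, and so large that, by Lemma \ref{sep},
\begin{equation}\label{apart}
U(k,k')\ge\chi'n,\qquad S(k,k')\ge\chi'n
\qquad\text{for all passages }k<k'.
\end{equation}
From now on the marks of a reading are all the passages in $J_m$, and we
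use $r_k$ in place of $q_k$ in the definitions of precision and of
forced steps. The function $\gamma(s)=s\,\omega(1/s)$ is increasing on
$(0,1]$ and tends to $0$ with $s$.

\begin{corollary}\label{read}
Let $\e>0$ and let $\W$ be a dictionary. If $L$ is large enough, then
every reading of a point of $X$ with $m$ steps and $T=|J_m|\ge\sqrt L$
satisfies
$$\rho(J_m)\le\text{\rm price}+\big(\gamma(m/T)+\e\big)T.$$
\end{corollary}

\begin{proof}
Apply Lemma \ref{count} with $q_k=\lceil\min\{r_k,\chi'T\}\rceil$. The
values of $U$ and $S$ inside $J_m$ are at most $\chi'T$. So this choice
does not decrease the precision, and forced steps remain forced.

By concavity of $\omega$, the steps contribute at most $\gamma(m/T)T$ to
the overhead. There are at most $T/(c_0L)+1$ marks, so the terms
$\omega(g_k)$ contribute at most $\gamma(1/(c_0L)+1/\sqrt L)\,T$. All
the $q_k$ lie between $L'=\min\{L,\chi'\sqrt L\}$ and $\chi'T+1$. By
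Lemma \ref{sep}, at most $2T/(c_02^i)+1$ of them lie in
$[2^i,2^{i+1})$. Hence
$$\sum_k\omega(q_k)=O\big(T\log L'/L'+\log^2T\big).$$
For large $L$, the last two contributions and $C(t,\W)$ add up to at
most $\e T$.
\end{proof}

\subsection{Open times}
A passage $k$ {\em covers} a time $j>k$ if $U(k,j+n)\le r_k$. It covers
a time $j<k$ if $S(j-n,k)\le r_k$. A time $j$ is {\em tame} if both
$x_{j+1}\dots x_{j+n}$ and $x_{j-n}\dots x_{j-1}$ belong to $\W$.

Let $I$ be an interval and $j\in I$. We call $j$ {\em right open in $I$}
in either of two cases:
\begin{itemize}
\item no passage $k\in I$ with $k<j$ covers $j$;
\item exactly one such passage covers $j$, and $j$ is not tame.
\end{itemize}
{\em Left open} times are defined in the same way, using $k>j$. A time
which is open in $I$ is open in every subinterval containing it.

\begin{lemma}\label{open}
There are $c_1,\e_1\in(0,1)$, depending only on $d,\chi,\chi',A$, with
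the following property. Suppose that $(1+\log|\W|)/n\le\e_1$ and that
$L$ is large enough. Then, for every $x\in X$, every interval $I$ with
$|I|\ge L^2$ contains at least $c_1|I|$ right open times and at least
$c_1|I|$ left open times.
\end{lemma}

\begin{proof}
By symmetry we consider right open times. A passage $k\in I$ covers,
to its right in $I$, an interval $(k,b_k]$. Put $R_k=U(k,b_k)\le r_k$.
If $b_k<\max I$, then $R_k\ge L-\chi'(n+1)\ge L/2$. So the passages with
$R_k<L/2$ cover only times among the last $L/\chi$ of $I$.

Let $\kappa=(1-d)/2$. Call a passage $k\in I$ {\em dominant} if
$R_k\ge L/2$, and if $R_{k'}\le(1+\kappa)R_k$ for every passage
$k'\in I$ with $k'<k\le b_{k'}$. We claim that a dominant passage $k$
covers at least $c_2R_k$ right open times, where $c_2>0$ depends only on
$d,\chi,\chi',A$.

To prove the claim, shift so that $k=0$, and put $R=R_0$. If some
passage of $I$ to the left of $0$ covers $0$, let $k'$ be one with the
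largest $b_{k'}$, and put $b'=\min\{b_{k'},b_0\}$. Otherwise put
$k'=b'=0$. In both cases $R'=U(k',b')$ satisfies
$R'\le(1+\kappa)R$ and $R'\le r_{k'}$.

Start a reading with the free step from $\{k'\}$ to $[k',b'+1]$. Its
price is at most $dR'+\chi'$. While the current interval $J=[a,b]$ has
$\min\{S(a,0),U(0,b)\}<R$, note that $\rho(J)$ is at least this minimum,
and continue as follows.

{\em Case $U(0,b)\le S(a,0)$.} Here $b'<b<b_0$. So $b$ is covered by
$0$, and by no earlier passage of $I$. If it is also covered by a
passage $k\in(0,b)$, then \eqref{apart} gives
$$U(k,b+n)\le U(0,b)\le\min\{S(a,k),\rho(J)\},$$
and we make a forced step of length $n$ to the right. If it is not, and
$b$ is tame, we make a listed step to the right. In the remaining case
$b$ is right open, and we make a free step of length $1$ to the right.
Let $B$ be the number of steps of this last type.

{\em Case $S(a,0)<U(0,b)$.} Suppose that $k'<0$ and $S(a-n,k')\le R'$.
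We have $R'\le\min\{r_{k'},U(k',b)\}$, and \eqref{apart} gives
$S(a-n,k')\le S(a,0)\le\rho(J)$. So we can make a forced step of length
$n$ to the left. Otherwise $S(a,0)\ge R'$, by \eqref{apart} if $k'<0$.
We then make one free step to the first $a'<a$ with $S(a',0)\ge R$. Its
price is at most $d(R-R')+\chi'$, and this case does not occur again.

The reading ends with precision at least $R$. For large $L$ its length
$T$ satisfies $R/\chi'\le T\le4R/\chi$, and it has $m\le T/n+B+2$
steps. The two long free steps together have price at most
$$d\max\{R,R'\}+2\chi'\le(1-\kappa)R+2\chi'.$$
Corollary \ref{read}, with $\e=\e_1$, now gives
$$\frac{\kappa\chi}{4}\le\frac{\kappa R}{T}
\le\frac{\chi'(B+2)}{T}+2\e_1+\gamma(m/T),
\qquad \frac mT\le\e_1+\frac{B+2}{T}.$$
If $\e_1$ is small and $L$ is large, this bounds $B/T$ from below by a
positive constant. The claim follows.

Let $G$ be the number of right open times in $I$. Such a time is covered
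from the left by at most one passage of $I$, so the claim gives
$\sum_{k\text{ dominant}}R_k\le G/c_2$.

If $k$ has $R_k\ge L/2$ and is not dominant, pass to an earlier passage
$k'$ which covers $k$ and has $R_{k'}>(1+\kappa)R_k$. Repeating this, we
reach a dominant passage $k^*$. Summing a geometric series gives
$U(k^*,b_k)\le2R_{k^*}/\kappa$. So all the times in $(k,b_k]$ lie within
$2R_{k^*}/(\kappa\chi)$ to the right of $k^*$. Since uncovered times are
right open, we conclude that
$$|I|\le\frac L\chi+G+\frac{2G}{\kappa\chi c_2}.$$
This proves the lemma.
\end{proof}

\subsection{Two exits at once}
We shall cut orbits at both ends of an interval. Lemma \ref{open} does
not suffice for this, since moving one end outwards brings in new
passages which may cover the other end.

Suppose that some times have been declared {\em bad}. The endpoint $b$
of $J=[a,b]$ is an {\em exit} of $J$ if it is not bad and is right open
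in $J$. The endpoint $a$ is an exit if it is not bad and is left open in
$J$.

\begin{proposition}\label{exits}
There is $\e_2>0$, depending only on $d,\chi,\chi',A$, with the
following property. Suppose that $(1+\log|\W|)/n\le\e_2$ and that $L$ is
large enough. Let $x\in X$, $N_0\ge1$ and
$T\ge\max\{L^3,N_0/\e_2\}$. If at most $\e_2T$ times in $[-3T,3T]$ are
bad, then there is an interval containing $[-N_0,N_0]$ both of whose
endpoints are exits.
\end{proposition}

\begin{proof}
Suppose that there is no such interval. Put $\delta=\chi c_1^2/100$, and
take $\e_2\le\e_1$ small.

{\em Guided extensions.} Let $k\in J=[a,b]$ be a passage, and let $b'>b$
satisfy $U(k,b')\le\min\{r_k,S(a,k)\}$. Then $J'=[a,b']$ can be reached
from $J$ in at most two steps, with total price at most
\begin{equation}\label{guide}
d\big(\rho(J')-\rho(J)\big)+\chi'.
\end{equation}
Indeed, $U(k,b)\le\rho(J)$ and $U(k,b')\le\rho(J')$. Make a forced step
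to the last $b''\le b'$ with $U(k,b'')\le\rho(J)$, and then a free step
to $b'$, omitting steps of length zero. We call this a guided extension
along $k$. Guided extensions to the left are symmetric.

{\em A long interval without very deep passages.} Start a reading with a
free step from $\{-N_0\}$ to $[-N_0,N_0]$. While the current interval
$J=[a,b]$ has $|J|<T$, choose an endpoint which is not an exit, say $b$.
If $b$ is bad, make a free step of length $1$ from it. If $b$ is tame
and not bad, make a listed step from it.

Otherwise $b$ is covered by two passages $k<k'$ in $[a,b)$. By
\eqref{apart},
$$\big(S(a,k')-U(k',b)\big)-\big(S(a,k)-U(k,b)\big)\ge2\chi'n.$$
Hence at least one of the following holds:
$$S(a,k')\ge U(k',b)+\chi'n,\qquad U(k,b)\ge S(a,k)+\chi'n.$$
In the first case, make a guided extension by $n$ to the right along
$k'$. In the second case $S(a-n,k)\le U(k,b)\le r_k$, and we make a
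guided extension by $n$ to the left along $k$.

We arrive at an interval $J=[a,b]$ with $T\le|J|<T+n$. We claim that it
contains no passage $k$ with $r_k\ge\delta T$. If it does, then one of
$S(a,k)$ and $U(k,b)$ is at least $\chi(T-1)/2\ge\delta T$. At most one
more guided extension, on the other side, then raises the precision to a
value $\rho\ge\delta T-\chi'$.

The resulting reading has length between $T$ and $2T$. It has at most
$\e_2T$ steps from bad times, and at most $2T/n$ listed steps and guided
extensions of length $n$. So it has at most $6\e_2T$ steps in all. The
bounds \eqref{guide} telescope, so its price is at most
$d\rho+O(\e_2T)$, with an implied constant depending only on $\chi'$.
Corollary \ref{read}, with $\e=\e_2$, gives
$$(1-d)(\delta T-\chi')\le\big(O(\e_2)+2\gamma(6\e_2)\big)T.$$
This is false when $\e_2$ is small and $L$ is large, which proves the
claim.

{\em Finding the exits.} Put $T_1=\lfloor c_1T/10\rfloor$ and
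$T_2=\lfloor T/3\rfloor$. After reversing time if necessary, $J$
contains $[-N_0,T_2]$. By Lemma \ref{open}, the interval $[-T_1,T_2]$
has at least $c_1T/3$ right open times. At most $T_1+N_0+\e_2T$ of them
are bad or smaller than $N_0$. So one of them, $b^*\ge N_0$, is not bad.

Similarly, $[-T_1,-N_0]$ has at least $c_1^2T/20$ left open times. By
the choice of $\delta$, one of them, $a^*<-N_0-\delta T/\chi$, is not
bad. The passages in $[-N_0,T_2]$ have depth less than $\delta T$, so
they do not cover $a^*$. Thus both endpoints of $[a^*,b^*]$ are exits, a
contradiction.
\end{proof}

\section{Finiteness of the number of transitive components}\label{fin}

\subsection{Safe points}
Call $z\in X$ {\em $K$-safe} if its depths satisfy $r_k\le K+\chi|k|$
for all $k\in\Z$. By \eqref{dist}, if $N$ is large in terms of $K$ and
$z$ is $K$-safe, then
\begin{equation}\label{tail}
y=z\text{ on }[-N,\infty)\quad\Longrightarrow\quad
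\ph(\sigma^ky)<t\ \text{ for all }k\ge0 .
\end{equation}
The same holds with time reversed.

\begin{lemma}\label{safe}
For every invariant probability measure $\nu$ on $X$, almost every point
is $K$-safe for some $K$.
\end{lemma}

\begin{proof}
We may assume that $\nu$ is ergodic. Let $h$ be its entropy. We show
that, almost surely, $r_k\ge\chi|k|$ for only finitely many $k$. By
recurrence this also excludes infinite depths, and the lemma follows. By
symmetry it is enough to consider $k>0$.

Suppose that $h>0$. Put $c=\chi/\chi'$ and $k'=k+\lfloor ck\rfloor$, and
choose $\e>0$ with $(h-\e)(1+c)>h+\e$. By the
Shannon--McMillan--Breiman theorem, almost every $x$ satisfies
$$\nu[x_0\dots x_k]\ge e^{-(h+\e)k},\qquad
\nu[x_0\dots x_{k'}]\le e^{-(h-\e)k'}$$
for all large $k$. At most $e^{(h+\e)k}$ words satisfy the first
inequality. For large $k$, Lemma \ref{force} with $\ell=\chi k$ shows
that each of them has at most $C$ extensions to $[0,k']$ compatible with
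$r_k\ge\chi k$. So the points which satisfy both inequalities and
$r_k\ge\chi k$ have measure at most $Ce^{(h+\e)k-(h-\e)k'}$. This is
summable, and the Borel--Cantelli lemma applies.

Suppose that $h=0$, and let $\e>0$. There is a dictionary with
$(1+\log|\W|)/n\le\e$ whose cylinders have total measure greater than
$1-\e$. Read a generic point from $0$ to the right until $2k$ is
reached, making a listed step whenever possible and a free step of
length $1$ otherwise. For large $k$ the length of this reading is
$T\le3k$, and by the ergodic theorem at most $2\e T$ steps are free. If
$r_k\ge\chi k$, the precision is at least $\chi k$. Corollary \ref{read}
then gives
$$\chi k\le3k\big(2\e\chi'+2\e+\gamma(3\e)\big),$$
which is false for small $\e$.
\end{proof}

Let $E\subset X$ be a closed invariant set which is {\em saturated},
meaning that it contains every class of $X$ which it meets. Let $Z_K$ be
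the set of $K$-safe periodic points in $E$. These points are interior.

In each rectangle, number the local stable leaves by their position on a
fixed unstable arc. This defines a continuous function $u(y)$ which
depends only on $y_0y_1\dots$. Define $s(y)$ in the same way from the
local unstable leaves; it depends only on $\dots y_{-1}y_0$. We use two
open subsets of $\hS$.
\begin{itemize}
\item $O(K,N)$ is the set of $y$ for which there are
$z^1,\dots,z^4\in Z_K$, all agreeing with $y$ on $[-N,N]$, with
$u(z^1)<u(y)<u(z^2)$ and $s(z^3)<s(y)<s(z^4)$.
\item $V(K,N,Q)$ is the set of $y$ which agree on $[-N,N]$ with a point
of $Z_K$ of period at most $Q$.
\end{itemize}

\begin{lemma}\label{target}
Let $\mu$ be an invariant probability measure on $E$, and let $\e>0$.
There are $K$ and $Q$ such that
$\mu\big(O(K,N)\cup V(K,N,Q)\big)>1-\e$ for every $N$.
\end{lemma}

\begin{proof}
By Lemma \ref{safe} and Poincar\'e recurrence, almost every $\xi$ is
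recurrent and has the following property for some $K$. The point $\xi$
is $K$-safe, and for every $N$ there is $p>0$ such that $\sigma^p\xi$ is
$K$-safe and agrees with $\xi$ on $[-N,N]$.

Let $z$ be the point of period $p$ which agrees with $\xi$ on
$[-N,p+N]$. For $0\le k\le p$ and $l=\min\{k,p-k\}$ we have
$$t-\ph(\sigma^k\xi)\ge e^{-K-\chi l},\qquad
|\ph(\sigma^kz)-\ph(\sigma^k\xi)|\le Ce^{-\chi(N+l)}.$$
So for large $N$ the point $z$ lies in $X$ and is $(K+1)$-safe. By
\eqref{tail}, joining the past of either of $\xi,z$ to the future of the
other gives a point of $X$. Hence $z$ is in the class of $\xi$, and
$z\in Z_{K+1}$. This shows that $\mu(\bigcup_K\overline{Z_K})=1$.

Choose $K$ with $\mu(\overline{Z_K})>1-\e/2$. Choose $Q$ so that the
periodic points of least period greater than $Q$ have measure less than
$\e/2$. A periodic point of $\overline{Z_K}$ lies in $Z_K$, and so lies
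in $V(K,N,Q)$ if its period is at most $Q$.

Finally, let $\xi\in\overline{Z_K}\setminus O(K,N)$, and let $w$ be its
word on $[-N,N]$. Then $u(\xi)$ is the infimum or the supremum of
$u(Z_K\cap[w])$, or the same is true for $s$. Such points project to
finitely many local stable and unstable leaves. A recurrent point which
returns to its own local leaf is periodic. By Poincar\'e recurrence,
almost all of these points $\xi$ are therefore periodic.
\end{proof}

\subsection{A closing lemma}

\begin{proposition}\label{close}
Every closed invariant saturated set $E\subset X$ has a neighborhood
with the following property. Any $x\in X$ whose orbit stays in this
neighborhood is a limit of interior points which are forward and
backward asymptotic to interior periodic orbits in $E$.
\end{proposition}

\begin{proof}
Otherwise there are points $x^i\in X$, with orbits within $1/i$ of $E$,
and integers $N_i\ge1$, such that no interior point of the required kind
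agrees with $x^i$ on $[-N_i,N_i]$. Put $T_i=iN_i$. Along a subsequence,
the empirical measures of $x^i$ over the times $[-3T_i,3T_i]$ converge
to an invariant measure $\mu$ on $E$.

We choose constants in the following order. Take $K$ and $Q$ from Lemma
\ref{target}, with $\e=\e_2/7$. Let $\W$ consist of the words of length
$n$ which occur in periodic points of $\hS$ of period at most $Q$. Its
cardinality is bounded independently of $n$, so we can fix $n$ with
$(1+\log|\W|)/n\le\e_2$. Take $L$ from Proposition \ref{exits}. Finally,
take $N\ge n$ large in terms of $K$ and $L$, and write $O=O(K,N)$ and
$V=V(K,N,Q)$.

For $x=x^i$, declare $j$ bad if $\sigma^jx\notin O\cup V$. The set
$O\cup V$ is open, so for large $i$ at most $\e_2T_i$ times in
$[-3T_i,3T_i]$ are bad. Proposition \ref{exits} gives an interval
$[a,b]\supset[-N_i,N_i]$ both of whose endpoints are exits.

Since $b$ is not bad, some $z\in Z_K$ agrees with $\sigma^bx$ on
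$[-N,N]$. Let $y'$ equal $x$ on $(-\infty,b]$ and $\sigma^{-b}z$ on
$[b,\infty)$. Consider a time $k\in(a,b)$ which is not a passage
covering $b$. Then $r_k<L+U(k,b)$, and \eqref{dist} gives, for large
$N$,
\begin{equation}\label{third}
|\ph(\sigma^ky')-\ph(\sigma^kx)|\le Ce^{-\chi N-U(k,b)}
<\tfrac13\big(t-\ph(\sigma^kx)\big).
\end{equation}

At most one passage $k\in(a,b)$ covers $b$. If there is one, then $b$ is
not tame. Hence $\sigma^bx\notin V$, and so $\sigma^bx\in O$. There are
then two choices of $z$ for which $\pi\sigma^by'$ lies on opposite sides
of $\pi\sigma^bx$ on its local unstable leaf. The same is true after
pulling back to time $k$. Since $x_k$ is steep, one of the two choices
gives $\ph(\sigma^ky')<\ph(\sigma^kx)$, and we make this choice.

Now replace $y'$ on $(-\infty,a]$ by $\sigma^{-a}z'$, where $z'\in Z_K$
agrees with $\sigma^ax$ on $[-N,N]$. Call the result $y$. The points
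$y'$ and $x$ agree on $(-\infty,b+N]$, and in particular
$s(\sigma^ay')=s(\sigma^ax)$. So the same argument applies with time
reversed. For $k\in(a,b)$, the change from $\ph(\sigma^ky')$ to
$\ph(\sigma^ky)$ obeys the final bound in \eqref{third}, except at the
passage covering $a$, if there is one. There we choose $z'$ to make the
change negative.

At each $k\in(a,b)$, each of the two changes is thus either negative or
less than a third of $t-\ph(\sigma^kx)$. Hence $\ph(\sigma^ky)<t$. For
$k\ge b$ and for $k\le a$ the same inequality follows from \eqref{tail}.
The two tails of $y$ follow interior periodic orbits in $E$, so $y$ is
interior. But $y$ agrees with $x^i$ on $[-N_i,N_i]$, a contradiction.
\end{proof}

\subsection{The decomposition}

\begin{theorem}\label{main}
Let $\ph:M\to\R$ be Lipschitz. For Lebesgue almost every regular $t$,
the hole $\{\ph>t\}$ has a spectral decomposition. In particular, its
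exclusion subshift has finitely many transitive components. They are
disjoint and coded, and none is boundary supported.
\end{theorem}

\begin{proof}
For $t>\max_\Lambda\ph$ this is the classical theorem. The regular
values below $\max_\Lambda\ph$ are covered by countably many intervals
$\cT$ as in Section \ref{fam}. We may therefore assume that Proposition
\ref{close} holds at $t$.

Let $(\Delta,F)$ be either $(\hS,\sigma)$ or $(\Lambda,f)$, and let
$\Delta_t$ be its surviving set. For periodic orbits $p,q$ of $F$, let
$\tau(p,q)$ be the infimum of $\sup_k\ph(F^ky)$ over all $y\in\Delta$
which are backward asymptotic to $p$ and forward asymptotic to $q$.
These numbers form a countable set, which we may assume does not contain
$t$. If $p$ and $q$ lie in one class of $\Delta_t$, shadowing in
$\Delta$ gives $\tau(p,q)\le t$. Hence $\tau(p,q)<t$, which proves (S3).

For a class $\cC$ of $\Delta_t$, put $E=\cC$ if $\Delta=\hS$, and
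$E=\pi^{-1}\cC$ if $\Delta=\Lambda$. The set $E$ is saturated, because
$\pi$ maps classes into classes. By Proposition \ref{close}, every point
of $\Delta_t$ whose orbit stays close enough to $\cC$ is a limit of
interior points which are asymptotic, in both directions, to interior
periodic orbits in $\cC$. These points belong to $\cC$, and hence so
does their limit.

If there were infinitely many classes, a sequence of distinct classes
would converge in the Hausdorff metric to a subset of some class $\cC$.
By the previous paragraph, all but finitely many of them would be
contained in $\cC$. This is absurd, so (S1) holds.

Lastly, every point of $\cC$ is a limit of interior points $y$ going
from an interior periodic orbit $p\subset\cC$ to an interior periodic
orbit $q\subset\cC$. By (S3), $y$ lies in a compact chain transitive set
which contains $p$ and on which $\ph<t$. Fine periodic pseudo-orbits
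through $y$ in this set are shadowed by interior periodic orbits. By
shadowing again, these orbits are joined to $p$ in both directions by
interior orbits, so they lie in $\cC$. This proves (S2). The last
assertions follow from (S1), (S2) and Lemma \ref{conseq}.
\end{proof}

\section{Genericity results}

\subsection{Results in measure}
We consider three families of holes, each with the Lebesgue measure on
its parameters. The first two are taken in a smooth chart of $M$, or in
the flat structure if $M=\T^2$.
\begin{itemize}
\item {\em Polygons:} embedded open polygons with $n\ge3$ vertices, not
necessarily convex.
\item {\em Discs:} embedded open round discs, parametrized by center and
radius.
\item {\em Smooth holes:} the sets $\{\ph_0+\langle v,\iota\rangle>t\}$
with $(v,t)\in\R^D\times\R$. Here $\ph_0$ is any $C^2$ function and
$\iota:M\to\R^D$ is a fixed smooth embedding.
\end{itemize}

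\begin{theorem}\label{ae}
Let $\Lambda$ be a basic set of a $C^2$ surface diffeomorphism. In each
of these three families, almost every hole has a spectral decomposition.
\end{theorem}

\begin{proof}
Locally, each parameter space is a union of parallel segments along
which the holes have the form $\{\ph>t\}$ with $\ph$ Lipschitz. For
smooth holes we vary $t$, and for discs we vary the radius. For polygons
we discard those with two parallel adjacent edges, use the angles and
offsets of the lines carrying the edges as parameters, and move all the
edges inwards at unit speed. In the last two cases $\ph$ is defined in a
collar of the boundary and is extended by constants.

The chain relation is closed, jointly in the parameter and the two
points. So (S1)--(S3) are expressed by countably many analytic or
coanalytic conditions on the parameter, and they define a measurable
set. On each segment, the holes which miss $\Lambda$ have a spectral
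decomposition, with at most one exception. By Theorem \ref{main} and
Fubini's theorem, it remains to show that almost every hole which meets
$\Lambda$ is regular.

We work near one such hole. All nearby holes contain a fixed open set
meeting $\Lambda$, so their surviving sets lie in $\pi Y$ for one proper
subshift $Y$. The estimate \eqref{press} holds for $Y$ with some $d<1$.
Stopping words when $S(a,0)$ and $U(0,b)$ first exceed $\rho$, we cover
$\pi Y$ by $O(e^{2d\rho})$ sets of diameter $O(e^{-\rho})$. Hence
$\pi Y$ has zero area. We also use the fact that $E^s$ and $E^u$ are
Lipschitz on a basic set of a $C^2$ surface diffeomorphism
\cite{HP,PT}.

Holes with a periodic point on the boundary form a countable union of
hypersurfaces in the parameter space. For any other hole which is not
regular, one of the following happens at some $p\in\pi Y$.
\begin{enumerate}
\item The point $p$ is a vertex.
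\item The point $p$ is on the boundary, and $d\ph(p)$ vanishes on
$E^s(p)$ or on $E^u(p)$.
\item For some $g$, the points $p$ and $f^gp\ne p$ are both on the
boundary.
\end{enumerate}
In each case, two of the parameters are locally Lipschitz functions of
$p$ and of the other parameters. Indeed, a vertex, or a pair of points
on different edges, determines two offsets. A point with a direction, or
two distinct points on one edge, determines the line of that edge. The
circles through $p$ with a given tangent, or through two given points,
form one-parameter families. For smooth holes, (2) and (3) each consist
of two independent affine equations in $(v,t)$, with coefficients
Lipschitz in $p$.

So in a parameter space of dimension $D'$, the holes in question lie in
countably many Lipschitz images of subsets of $\pi Y\times\R^{D'-2}$.
These images have measure zero.
\end{proof}

\subsection{Results in Baire category}\label{baire}

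\begin{theorem}\label{newhouse}
Let $f$ be a hyperbolic automorphism of $\T^2$ and let $n\ge3$. There is
a nonempty open set $\cU$ of convex $n$-gons such that:
\begin{enumerate}
\item for every $H\in\cU$, the boundary $\partial H$ meets $\Om^*$;
\item for every $H$ in a dense $G_\delta$ subset of $\cU$, infinitely
many classes of $\Om^*$ are periodic orbits, and the exclusion subshift
has infinitely many transitive components.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\lambda>1$ be the modulus of the unstable eigenvalue. We use
coordinates $(u,s)$ along $E^u$ and $E^s$, with the maximum norm. Let
$p\ne0$ be homoclinic to $0$. Fix an integer $g$ with
$\lfloor\lambda^g\rfloor>4g$. Choose $R_0>0$ so small that balls of
radius $10\lambda^gR_0$ are embedded and $d(f^jp,p)>10R_0$ for all
$j\ne0$. Put $R=\lambda^{-g}R_0/10$.

{\em Choice of $\cU$.} There is $r_1\in(0,R)$ with the following
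property. For every $y\in\T^2$ there is $v\in E^u$ with $|v|\le R/4$
such that the forward orbit of $y+v$ tends to $0$ and avoids $B(p,r_1)$.
To see this for one $y$, choose $|v|<R/8$ with $y+v$ in $W^s(0)$ but not
on the orbit of $p$. For nearby $y'$, choose $v'$ so that $y'+v'$ lies
on the local stable leaf of $y+v$. Compactness then gives a uniform
$r_1$. We take $r_1$ so that the same holds for $f^{-1}$ and $E^s$.

Fix $r<r_1/4$. Let $\cU$ be the set of convex $n$-gons $H$, with closure
in $B(p,r)$, which have two edges $e_+$ and $e_-$ as follows. Both
coordinate projections of each of these edges are longer than $r/2$, and
the vector $(\pm1,0)$ points into $H$ along $e_\pm$. This set is open
and nonempty.

{\em Surviving points on the edges.} Let $H\in\cU$, and let $I_0$ be the
closed middle half of $e_+$ or of $e_-$. If a subsegment occupies a
proportion $\theta$ of $I_0$, then its image under $f^j$ has length
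between $\theta\lambda^{|j|}r/4$ and $\theta\lambda^{|j|}r$. Let $j_0$
be the largest integer with $\lambda^{j_0}r\le R_0$. For
$0<|j|\le j_0$, the segment $f^jI_0$ lies in $B(f^jp,R_0)$ and so misses
$B(p,R)$.

Suppose that $I_m\subset I_0$ has proportion $\lambda^{-gm}$, and that
$f^jI_m$ misses $B(p,R)$ for $0<|j|\le j_0+gm$. For each of the $2g$
values of $j$ with $j_0+gm<|j|\le j_0+g(m+1)$, the length of $f^jI_m$ is
between $R_0/4$ and $\lambda^gR_0$. So $f^jI_m$ meets $B(p,R)$ in at
most one subsegment, of proportion at most $8R/R_0<\lambda^{-g}$. Cut
from $I_m$ a row of $\lfloor\lambda^g\rfloor$ pieces, each of proportion
$\lambda^{-g}$. Each value of $j$ rules out at most two pieces. One
piece remains, and we call it $I_{m+1}$.

Intersecting the $I_m$, we obtain points $x_\pm$ in the middle half of
$e_\pm$ with $f^jx_\pm\notin B(p,R)$ for all $j\ne0$. This proves (1).

{\em Periodic orbits near both edges.} Let $x$ be $x_+$ or $x_-$, and
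let $m$ be large. Take $v\in E^u$ for the point $f^mx$, and $v'\in E^s$
for the point $f^{-m}x$, as in the choice of $r_1$. Put
$$\tilde x=x+f^{-m}v+f^mv'.$$
For $0<|j|<m$, the point $f^j\tilde x$ is within $R/4$ of $f^jx$. For
$j\ge m$ it is within $\lambda^{-2m}R$ of $f^{j-m}(f^mx+v)$, and
similarly for $j\le-m$. So $\tilde x$ is homoclinic to $0$, it is as
close to $x$ as we wish, and $f^j\tilde x\notin B(p,2r)$ for $j\ne0$.

Follow the orbit of $\tilde x_+$ from time $-l$ to time $l$, then do the
same for $\tilde x_-$, and repeat. For large $l$, this pseudo-orbit is
shadowed by a periodic orbit $\Gamma$ of period $4l$. The orbit $\Gamma$
meets $\overline{B(p,r)}$ at exactly two points, $q_+$ and
$q_-=f^{2l}q_+$. By taking $m$ and then $l$ large, we can make $q_\pm$
arbitrarily close to $x_\pm$.

{\em Isolating $\Gamma$.} Choose $\beta>0$, depending only on $H$, with
$x_\pm\pm(u,0)\in H$ for $0<u\le2\beta$. Translate the lines of $e_+$
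and $e_-$ slightly, so that $q_+$ and $q_-$ lie just outside the new
polygon $H'\in\cU$. If they lie close enough to its edges, then
\begin{equation}\label{trap}
\Gamma\cap\overline{H'}=\emptyset,\qquad
q_\pm\pm(u,0)\in H'\quad\text{for }\beta\lambda^{-4l}\le u\le\beta .
\end{equation}
The conditions \eqref{trap} are open in $H'$, and $H'$ can be taken
arbitrarily close to $H$.

Even iterates of $f$ preserve the orientation of $E^u$. So every orbit
in $W^u(\Gamma)\setminus\Gamma$ contains one of the points in
\eqref{trap}, and therefore falls into $H'$.

It follows that $\Gamma$ is a class for $H'$. Otherwise, arbitrarily
fine pseudo-orbits in $\Om^*$ starting on $\Gamma$ would leave some
small neighborhood of $\Gamma$. Their first exit points would accumulate
at a point of $\Om^*\setminus\Gamma$ whose backward orbit stays near
$\Gamma$. That point would lie in $W^u(\Gamma)$, which is impossible.

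Thus, for each $l$, an open dense set of holes in $\cU$ has a class
which is an interior periodic orbit of period at least $l$. The
intersection of these sets is the required $G_\delta$. Over each such
orbit lies an interior periodic orbit which is a class of $\Si^*$, and
hence a transitive component of the exclusion subshift.
\end{proof}

\noindent
Remark: by Theorems \ref{ae} and \ref{newhouse}, the holes with a
spectral decomposition form a subset of $\cU$ which is meagre and of
full measure.

\smallskip\noindent
Remark: we do not know whether Theorem \ref{ae} holds for polyhedra in
dimension three or more. Our proof uses the one-dimensionality of $E^s$
and $E^u$ in two ways. A single passage determines the future from the
past (Lemma \ref{force}), and surviving words are rarer than digits of
the parameter ($d<1$ in \eqref{press}). Both can fail in higher
dimension.

\end{document}
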